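\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cR}{{\cal R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\qe}{\bm q\cdot\bm e}
\newcommand{\mir}{\mbox{mirror}}
\newcommand{\om}{\omega}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
{\large\bf Effects of the charm quark motion, to all orders in the velocity,\\
on color--singlet J/$\psi$ production in polarized ep and pp collisions}

\vspace{2em}
{\bf Abstract}
\end{center}

All tree--level helicity amplitudes for $\gamma g\to J/\psi\,g$ and
$gg\to J/\psi\,g$ through a color--singlet S--wave pair are obtained in closed
form for arbitrary quark velocity $v$. We derive the $O(v^2)$ corrections to the
spin--dependent cross sections, a bound on the shift of the two--spin asymmetry
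at every angle, and a sum rule for $\Delta G$. At large $p_T$ the asymmetry is
shown to be independent of $v$ to all orders.

\vspace{2em}

The gluon contribution to the proton spin is still only partly known. Global
analyses favor a positive spin--dependent gluon distribution $\delta G(x)$ at
intermediate $x$, but its integral $\Delta G$ remains uncertain\cite{global}.
J/$\psi$ production has long been proposed as a probe of
$\delta G$\cite{Guillet}. Morii, Tanaka and Yamanishi\cite{MTY} calculated the
spin--dependent cross sections in ep collisions and the two--spin asymmetry in pp
collisions. They used the color--singlet amplitudes\cite{Berger,Gastmans}, in
which the quarks are at rest inside the J/$\psi$.

These predictions have since been extended within nonrelativistic QCD
(NRQCD)\cite{BBL} to color--octet channels\cite{octet} and to next--to--leading
order in $\alpha_S$\cite{NLO}. The singlet channel is still taken at $v=0$ in
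those works, and in a recent study for NICA\cite{Sharma}, although
$v^2\approx0.2$ is comparable to $\alpha_S$. For unpolarized beams the $O(v^2)$
corrections are known, both for the yield\cite{v2,Fan} and for the J/$\psi$
polarization\cite{He}. Ma\cite{Ma} proved that at large $p_T$ the unpolarized
cross section keeps its shape to all orders in $v$, without determining its
normalization. With polarized beams, the quark motion has been studied for the
exclusive reaction\cite{VM}. To our knowledge, the dependence of the inelastic
process on the beam helicities has not been given even at $O(v^2)$, and no closed
form in $v$ is available even for unpolarized beams.

In this work, we supply both. We first derive the helicity amplitudes, and then
apply them to the three J/$\psi$ observables of ref.\cite{MTY}. We work at the
lowest order in $\alpha_S$, with a real photon and a color--singlet pair.

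In the rest frame of the pair the on--shell quark momenta are $p=(E,\bm q)$ and
$p'=(E,-\bm q)$, and $M=2E$ is identified with the J/$\psi$ mass. We put
\begin{equation}
\beta=\frac{|\bm q|}{E}~,\qquad m=\frac{m_c}{E}=\sqrt{1-\beta^2}~,\qquad
v=\frac{|\bm q|}{m_c}=\frac{\beta}{m}~.
\end{equation}
The ${}^3S_1$ amplitude is the average $\av{\cdots}$ of the spin--triplet
amplitude over the direction of $\bm q$. Its Taylor coefficients in $\bm q^2$
give the tree--level coefficients of the S--wave NRQCD operators with $2n$
derivatives. Evaluating it at the mean $\bm q^2$ of the meson is the resummation
of ref.\cite{BKL}. This gives the full correction to the singlet channel at
$O(v^2)$. At higher orders it gives the part due to the S--wave $c\bar c$ state,
and leaves out D waves and operators with extra gluon fields.

Now, let us calculate the amplitudes, in units $E=1$. By color conservation and
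charge conjugation, the color factor is $\delta^{ab}$ for $\gamma gg$ and
$d^{abc}$ for $ggg$. Both processes therefore reduce to the six abelian diagrams
for $c\bar c\to k_1k_2k_3$. We write
\begin{equation}
k_i=\om_i(1,\bm n_i)~,\qquad y_i=1-\om_i~,\qquad d_i=p\cdot k_i~,\qquad
d_i'=p'\cdot k_i~.
\end{equation}
For production, the $y_i$ are $\hat s/M^2$, $\hat t/M^2$ and $\hat u/M^2$ in some
order, and the recoil gluon has $\om_i<0$. The $\bm n_i$ are still real unit
vectors, so no propagator becomes singular for $\beta<1$. By parity we need only
the all--outgoing helicities $(++-)$ and $(+++)$.

We take the third axis along $\bm n_3$, and define $\ell^-=\ell^0-\ell^3$ and
$\ell_\perp=\ell^1+i\ell^2$ for any vector $\ell$. With $y=y_3$ and $\om=\om_3$,
the kinematics is
\begin{gather}
k_1^-=a=\frac{2y_2}{\om}=1+\xi~,\quad k_2^-=b=\frac{2y_1}{\om}=1-\xi~,\quad
k_{1\perp}=-k_{2\perp}=\kappa=\sqrt{yab}~,\nonumber\\
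\om_1=\frac{a+yb}{2}~,\qquad \om_2=\frac{b+ya}{2}~,\qquad
Z\equiv\om_1\om_2=y+y_1y_2~.
\end{gather}
For the quark motion we use
\begin{gather}
W=\kappa q_\perp~,\qquad \zeta=q^3~,\qquad \zeta_\pm=1\pm\zeta~,\qquad
\chi=\zeta+\xi=\zeta_+-b=a-\zeta_-~,\nonumber\\
Y=W-yb\zeta_-~,\qquad Y'=W-ya\zeta_+~,\qquad \Phi=YY'/\kappa^2~.
\end{gather}
Then $|q_\perp|^2=\zeta_+\zeta_--m^2$ and $2d_1=a\zeta_++yb\zeta_--W-\bar W$,
where the bar is complex conjugation. By ``mirror'' we mean the substitution
$a\leftrightarrow b$, $\zeta\to-\zeta$ at fixed $W$. It exchanges
$d_1\leftrightarrow d_2'$ and $Y\leftrightarrow Y'$, and reverses the sign of
$\chi$.

The Dirac algebra is shortest in the second--order formalism\cite{second}. The
right--handed field obeys $(\Pi\cdot\bar\sigma)(\Pi\cdot\sigma)\psi_R=m^2\psi_R$,
where $\Pi$ is the covariant momentum. For a line of momentum $\ell$, the
propagator is $1/(\ell^2-m^2)$, the one--boson vertex is
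$V=2\ell\cdot\epsilon-(k\cdot\bar\sigma)(\epsilon\cdot\sigma)$, and the
two--boson vertex is $-2\epsilon_i\cdot\epsilon_j$. Let ${\cal T}$ be the sum of
the amputated graphs. Comparing the residues of $\psi_R$ at $\ell=-p'$ in the two
formalisms shows that the Dirac amplitude is $v_L^\dagger{\cal T}u_R/m$. Both
spinors are boosted from rest by $\sqrt{1+\bm\sigma\cdot\bm q}$. For a triplet of
polarization $\bm e$ we thus have
\begin{equation}
\sqrt2\,u_Rv_L^\dagger=\sqrt{1+\bm\sigma\cdot\bm q}\;\bm\sigma\cdot\bm e\,
\sqrt{1+\bm\sigma\cdot\bm q}
=\qe+\bm\sigma\cdot\Big(m\bm e+\frac{\qe}{1+m}\,\bm q\Big)~.
\label{proj}
\end{equation}

Dropping common normalization factors, we choose
$\epsilon_i=(0,1,i,0)+(k_{i\perp}/k_i^-)(1,0,0,1)$ for $i=1,2$. We take
$\epsilon_3=(0,1,i,0)$ for $(++-)$, and its complex conjugate for $(+++)$. The
vertices are then
\begin{equation}
V_{1,2}=-2\Big(\ell_\perp-\frac{k_{1,2\perp}}{k_{1,2}^-}\,\ell^-\Big)~,\quad
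V_3^{++-}=-2(\ell_\perp-\om\sigma_\perp)~,\quad V_3^{+++}=-2\bar\ell_\perp~.
\end{equation}
The two--boson vertices vanish for $(++-)$. For $(+++)$, those containing boson 3
equal 4 and the other vanishes.

Consider the graphs in which boson 1 precedes boson 2 on the quark line. Since
$\epsilon_{1,2}\cdot k_3=0$, we have $V_1=-2Y/\kappa$ and $V_2=-2Y'/\kappa$
wherever boson 3 is attached. The other graphs follow by $\bm q\to-\bm q$ and
have the same average. Because $d_1-d_2'=\om\chi$, $d_3=\om\zeta_-$ and
$d_3'=\om\zeta_+$, the propagators separate:
\begin{align}
\frac{\om}{d_1d_2'}&=-\frac{1}{\chi d_1}+\mir~,\nonumber\\
H\equiv\frac{\om}{d_3d_2'}+\frac{\om}{d_1d_2'}+\frac{\om}{d_1d_3'}
&=\Big(\frac1{\zeta_+}-\frac1\chi\Big)\frac1{d_1}+\mir~.
\label{pf}
\end{align}
We define $T=Y/d_1$ and
\begin{equation}
\cR[f]=\av{f\Phi H},\quad \cQ[f]=\av{\frac{\om f\Phi}{d_1d_2'}},\quad
\cS[f]=\av{f\Big[\Big(\frac1{\zeta_+}-\frac1\chi\Big)T+\mir\Big]}.
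\label{RQS}
\end{equation}
Let the averaged amplitudes be $4\sqrt2\,A$ for $(++-)$ and $4\sqrt2\,B$ for
$(+++)$. The trace with eq.(\ref{proj}) gives
\begin{align}
A&=e_\perp\cR[1]+\frac{\kappa\,\cQ[\qe]-\lambda\,\cR[q_\perp\,\qe]}{m\om}~,
\qquad\lambda=\frac{m+y}{1+m}~,\\
B&=-\frac1{m\kappa}\av{\qe\,\Big\{\Phi\Big(\frac{\bar WH}{\om}
-\frac{\kappa^2}{d_1d_2'}\Big)-\frac{2Y}{d_1}-\frac{2Y'}{d_2'}\Big\}}
=\frac{m}{\om\kappa}\,\cS[\qe]~.
\end{align}
For the last step, insert eq.(\ref{pf}) and use
$|Y'|^2=\kappa^2(2\zeta_+d_2'/b-m^2)$, its mirror, and $Y-Y'=2y\chi$. The curly
bracket becomes $-m^2/\om$ times the square bracket in eq.(\ref{RQS}), plus the
constant $-4y/\om$. The constant drops out because $\av{\qe}=0$.

For $\bm e=(1,-i,0)/\sqrt2$, $(1,i,0)/\sqrt2$ and $(0,0,1)$ we write
$A=\sqrt2A_{1,2,3}$ and $B=\sqrt2B_{1,2,3}$. The six independent amplitudes are
\begin{align}
A_1&=\cR[1]+\frac{\cQ[\bar W]-\lambda\cR[|q_\perp|^2]}{2m\om}~,&
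B_1&=\frac{m\,\cS[\bar W]}{2\om\kappa^2}~,\nonumber\\
A_2&=\frac{\kappa^2\cQ[W]-\lambda\cR[W^2]}{2m\om\kappa^2}~,&
B_2&=\frac{m\,\cS[W]}{2\om\kappa^2}~,\label{amps}\\
A_3&=\frac{\kappa^2\cQ[\zeta]-\lambda\cR[W\zeta]}{\sqrt2\,m\om\kappa}~,&
B_3&=\frac{m\,\cS[\zeta]}{\sqrt2\,\om\kappa}~.\nonumber
\end{align}

It remains to do the ten averages. We start with the azimuth, and write $\simeq$
for equality after averaging over it at fixed $\zeta$. The definitions imply
\begin{equation}
Y(W-a\zeta_+)=\kappa^2m^2-2Wd_1~,\qquad
\Phi=m^2+\frac{\om\zeta_+}{yb}\,Y-\frac{2Wd_1}{\kappa^2}~,
\label{key}
\end{equation}
as well as $W^n\simeq0$ for $n\geq1$, $\bar W/d_1\simeq W/d_1=T+yb\zeta_-/d_1$,
and
\begin{equation}
T+1\simeq\frac{a\zeta_+-yb\zeta_-}{2d_1}=\frac{\om_1\zeta_+-yb}{d_1}
=\frac{\om_1\chi+\om ab/2}{d_1}~.
\label{T}
\end{equation}
Lowering the powers of $W$ with eq.(\ref{key}), we get
\begin{align}
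WT&\simeq a\zeta_+T+\kappa^2m^2/d_1~,\qquad
\bar WT\simeq yb\zeta_-(T+2)-\kappa^2m^2/d_1~,\nonumber\\
\frac{\Phi}{d_1}&\simeq\frac{m^2}{d_1}+\frac{\om\zeta_+}{yb}\,T~,\nonumber\\
\frac{W\Phi}{d_1}&\simeq\frac{m^2}{d_1}(yb\zeta_-+\om a\zeta_+)
+\Big(m^2+\frac{\om a\zeta_+^2}{yb}\Big)T~,\nonumber\\
\frac{\bar W\Phi}{d_1}&\simeq\frac{m^2}{d_1}(yb\zeta_--\om a\zeta_+)
+(m^2+\om\zeta_+\zeta_-)T+2m^2-2y\zeta_+\zeta_-~,\label{azim}\\
\frac{W^2\Phi}{d_1}&\simeq\frac{m^2}{d_1}\left[yb\zeta_-(yb\zeta_-+\om a\zeta_+)
+\kappa^2m^2+\om a^2\zeta_+^2\right]\nonumber\\
&\quad+\Big[m^2\{yb\zeta_-+(1+\om)a\zeta_+\}+\frac{\om a^2\zeta_+^3}{yb}\Big]T~.
\nonumber
\end{align}

The polar average brings in only four logarithms. One is
\begin{equation}
L=\av{\frac{\om_i}{d_i}}=\frac1{2\beta}\ln\frac{1+\beta}{1-\beta}~,\qquad
\mbox{and we put}\quad K=\frac{1-m^2L}{2}~.
\end{equation}
The other three follow from a Feynman parameter and
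$\av{(1-\bm q\cdot\bm n)^{-2}}=1/(1-\beta^2\bm n^2)$:
\begin{equation}
J_{ij}=\av{\frac{\om_i\om_j}{d_id_j'}}
=\int_0^1\frac{d\tau}{m^2+4\beta^2h_{ij}\tau(1-\tau)}
=\frac{\sinh^{-1}(\beta\sqrt{h_{ij}}/m)}{\beta\sqrt{h_{ij}(m^2+\beta^2h_{ij})}}~,
\label{J}
\end{equation}
where $h_{ij}=(1+\bm n_i\cdot\bm n_j)/2=y_iy_j/(\om_i\om_j)$. Resolving $\bm q$
along and across $\bm n_1$ gives $\av{\om_1\zeta/d_1}=c(L-1)$ and
$\av{\om_1\zeta^2/d_1}=c^2(L-1)+(1-c^2)K$, with
$c=\bm n_1\cdot\bm n_3=1-a/\om_1$. Together with eqs.(\ref{pf}) and (\ref{T}),
this yields
\begin{gather}
\av{T}=-\frac{yb}{\om_1}~,\quad\av{\zeta T}=\frac{\kappa^2K}{\om_1^2}~,\quad
\av{\frac1{\zeta_+d_1}}=\frac{J_{13}}{\om_1}~,\quad
\av{\frac T{\zeta_+}}=-\frac{ybJ_{13}}{\om_1}~,\nonumber\\
\av{\frac1{\chi d_1}+\mir}=-\frac{\om J_{12}}Z~,\qquad
\av{\frac T\chi+\mir}=-\Lambda~,
\label{table}
\end{gather}
where $\Lambda=2(h_{12}J_{12}-L)$.

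We insert eq.(\ref{azim}) in eq.(\ref{RQS}) and divide the polynomials by
$\zeta_+$ and by $\chi$. At $\chi=0$ we have $\zeta_+=b$ and $\zeta_-=a$, and
every coefficient in eq.(\ref{azim}) is then symmetric in $a$ and $b$. Hence the
poles in $\chi$ occur only in the two combinations in eq.(\ref{table}), while a
bare $1/\chi$ cancels against its mirror. For example,
\[
\Big(\frac1{\zeta_+}-\frac1\chi\Big)\frac\Phi{d_1}\simeq
\frac{m^2}{\zeta_+d_1}-\frac{m^2}{\chi d_1}-\frac\om y\,\frac T\chi
\]
gives $\cR[1]$ at once. With the abbreviations
\begin{gather*}
j=\frac{\om J_{12}+\om_2J_{13}+\om_1J_{23}}Z~,\qquad
D=\frac{\om(J_{12}-L)}Z~,\qquad D_i=\frac{J_{i3}-L}{\om_i}~,\\
N=abK\Big(\frac1{\om_1^2}+\frac1{\om_2^2}\Big)-\frac{2\xi^2}Z~,
\end{gather*}
the ten results are
\begin{align}
\cR[1]&=m^2j+\om\Lambda/y~,\nonumber\\
\cR[|q_\perp|^2]&=m^2\big(2L/Z+abD-\cR[1]\big)+\om ab\Lambda/y+\om N~,\nonumber\\
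\cQ[\bar W]&=m^2\big[2y(1+\om)L/Z+(y-\om)abD\big]+(m^2+\om ab)\Lambda+\om yN~,
\nonumber\\
\cQ[W]&=m^2\Big(\frac{2y^2L}Z+abD\Big)+\Big(m^2+\frac{\om ab}y\Big)\Lambda
+\frac{2\om(y+ab)}Z-\om K\Big(\frac{a^2}{\om_1^2}+\frac{b^2}{\om_2^2}\Big),
\nonumber\\
\cQ[\zeta]&=-\xi\Big(m^2D+\frac{2\om}Z+\frac{\om\Lambda}y\Big)
-\om K\Big(\frac a{\om_1^2}-\frac b{\om_2^2}\Big)~,\nonumber\\
\cR[W^2]&=ab\,\cQ[W]+m^2\cS[W]+2m^2y^2(b^2D_1+a^2D_2)~,\label{ten}\\
\cR[W\zeta]&=-\xi\cQ[W]-m^2y(bD_1-aD_2)
+\om\kappa^2K\big(\om_1^{-2}-\om_2^{-2}\big)~,\nonumber\\
\cS[W]&=ab(\Lambda+m^2yj)~,\nonumber\\
\cS[\bar W]&=\kappa^2(\Lambda-m^2j)+8yL
-2y^2\big(b^2J_{13}/\om_1+a^2J_{23}/\om_2\big)~,\nonumber\\
\cS[\zeta]&=y\big(bJ_{13}/\om_1-aJ_{23}/\om_2\big)-\xi\Lambda~.\nonumber
\end{align}
Eqs.(\ref{amps}) and (\ref{ten}) are our main result. They hold for every
$\beta<1$ and at all production angles, with the forward and backward directions
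understood as limits.

Let $F_s$, $F_t$ and $F_u$ be the values of $F=\frac14\sum_iA_i^2$ when $y$ is
chosen as $\hat s/M^2$, $\hat t/M^2$ and $\hat u/M^2$, and let
$F_0=\frac14\sum_iB_i^2$. Equal initial helicities contribute $F_s+F_0$, and
opposite ones contribute $F_t+F_u$. For
$\hat\sigma=(\hat\sigma_{++}+\hat\sigma_{+-})/2$ and
$\Delta\hat\sigma=(\hat\sigma_{++}-\hat\sigma_{+-})/2$ we obtain
\begin{equation}
\frac{d\hat\sigma}{d\hat t}=\frac C{\hat s^2}(F_s+F_0+F_t+F_u)~,\qquad
\frac{d\Delta\hat\sigma}{d\hat t}=\frac C{\hat s^2}(F_s+F_0-F_t-F_u)~.
\label{xs}
\end{equation}
The pair amplitude is converted to a meson amplitude by the factor
$\sqrt{2M}R(0)/(2E\sqrt{4\pi})$, where $R(0)$ is the radial wave function at the
origin. At fixed $M$ this factor does not involve $\beta$, so $C$ has its static
value\cite{Berger,Gastmans}:
\begin{equation}
C_{gg}=\frac{5\pi\alpha_S^3|R(0)|^2}{9M^3}~,\qquad
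C_{\gamma g}=\frac{32\pi\alpha\alpha_S^2e_c^2|R(0)|^2}{3M^3}
=\frac{8\pi\alpha_S^2\Gamma_{ee}}{3\alpha M}\Big(\frac3{2+m}\Big)^2~.
\label{C}
\end{equation}
The last form uses the leptonic width $\Gamma_{ee}$ in the same approximation.
There the current $\bm e-\bm q\,(\qe)/(1+m)$ averages to $(2+m)\bm e/3$.

First, we apply these results to polarized ep collisions. Let $\sqrt{s_T}$ be the
photon--proton energy, and $z$ the fraction of the photon energy carried by the
J/$\psi$ in the proton rest frame. We define
\begin{equation}
r=\frac{\hat s}{M^2}=\frac{xs_T}{M^2}=\frac1z+\frac{p_T^2}{z(1-z)M^2}~,\qquad
\nu=r-1~,\qquad\rho=\frac{\hat t\hat u}{M^4}=\frac{rp_T^2}{M^2}~.
\end{equation}
The physical region is $r>1$, $0\leq\rho\leq\nu^2/4$. The cross section and the
asymmetry are
\begin{equation}
\frac{d^2\Delta\sigma}{dz\,dp_T^2}=\frac{x\delta G(x)}{z(1-z)}\,
\frac{d\Delta\hat\sigma}{d\hat t}~,\qquad
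A_{LL}^{\gamma p}=\hat a\,\frac{\delta G(x)}{G(x)}~,\qquad
\hat a=\frac{d\Delta\hat\sigma}{d\hat\sigma}~.
\label{ep}
\end{equation}

To see the size of the effect we expand in $\beta^2$, using $L=1+\beta^2/3$,
$K=\beta^2/3$ and $J_{ij}=1+\beta^2(1-2h_{ij}/3)$. Only $A_1$ survives at
$\beta=0$, so only $A_1$ enters eq.(\ref{xs}) at this order. With $\eta=y/Z$,
eq.(\ref{ten}) gives, up to $O(\beta^4)$,
\begin{gather*}
\cR[1]=2\eta+\frac{\beta^2\eta}3\Big[6+2\om ab\eta-\frac{4(1+y)}Z\Big]~,\\
\cR[|q_\perp|^2]=\frac{4\beta^2\eta}3~,\qquad
\cQ[\bar W]=\frac{\beta^2\om\eta}3\,[ab\eta(1+y)-4]~.
\end{gather*}
Substituting $ab=4(Z-y)/\om^2$, we find
\begin{equation}
F=\frac{y^2}{Z^2}\left\{1+\frac{\beta^2}{3(1-y)^2}\Big[(3-y)(1+y)
-\frac{2(2-2y+3y^2-y^3)}Z\Big]\right\}+O(\beta^4)~.
\label{F2}
\end{equation}
With $X=\nu(r+\rho)$, the three choices of $y$ add up to
\begin{equation}
\frac{d\Delta\hat\sigma}{d\hat t}=\frac{2C}{\hat s^2X^2}
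\Big[\Delta_0-\frac{\beta^2\Delta_1}{3X}\Big]~,\qquad
\frac{d\hat\sigma}{d\hat t}=\frac{2C}{\hat s^2X^2}
\Big[\Sigma_0-\frac{\beta^2\Sigma_1}{3X}\Big]~,
\label{xs2}
\end{equation}
where
\begin{align}
\Delta_0&=\rho\,[r(2r-1)-\rho]~,\qquad\Sigma_0=r^2\nu^2-\Delta_0~,\nonumber\\
\Delta_1&=r^2\nu^2(2r-1)-r(4r^3-r^2+3r-2)\rho+(2r^3+5r^2+3)\rho^2-(r+1)\rho^3~,
\nonumber\\
\Sigma_1&=-\Delta_1-r^2\nu\,[\nu(r^2-3r+4)+(3-r)(1+r)\rho]~.
\end{align}
At $\beta=0$ these are the formulas used in ref.\cite{MTY}. The unpolarized
correction can be compared with eqs.(18) and (19) of ref.\cite{Fan}, by putting
$M^2=4m_c^2(1+v^2)$ and expanding at fixed $\hat s$, $\hat t$ and $R(0)$. At
$(\hat s,\hat t)/4m_c^2=(3,-1)$ and $(4,-1)$, both calculations give the relative
corrections $-7v^2/33$ and $-268v^2/621$, respectively.

The asymmetry is $\hat a=\hat a_0+\beta^2\hat a_1+O(\beta^4)$, with
\begin{gather}
\hat a_0=\frac{\Delta_0}{\Sigma_0}~,\qquad
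\hat a_1=-(1-\hat a_0^2)\,\frac{P_1}{3\nu^2P_2}~,\qquad
P_2=(r+\rho)(r^2\nu^2-2\Delta_0)~,\label{a1}\\
P_1=r^2\nu^3(2r-1)-2r\nu(r^3+3r^2-4r+1)\rho+(7r^3+3r^2-7r+1)\rho^2
-2(r+1)\rho^3~.\nonumber
\end{gather}
Throughout the physical region it obeys
\begin{equation}
-\frac{2r-1}{3r\nu}\leq\frac{\hat a_1}{1-\hat a_0^2}\leq\frac1\nu~,\qquad
\mbox{and hence}\qquad|\beta^2\hat a_1|\leq\frac{\beta^2M^2}{\hat s-M^2}~.
\label{bound}
\end{equation}
To prove this, note that $P_2>0$, since
$M^8(r^2\nu^2-2\Delta_0)=\hat t^2(\hat t-M^2)^2+\hat u^2(\hat u-M^2)^2$. The lower
bound follows from $\nu^2\geq4\rho$, which gives
\begin{align*}
(2r-1)\nu P_2-rP_1&=r^2\nu^2(4r^2-3r+1)\rho-r(15r^3-17r^2+9r-3)\rho^2\\
&\quad+2(3r^2-2r+1)\rho^3\\
&\geq r(r^3+5r^2-5r+3)\rho^2\geq0~.
\end{align*}
For the upper bound we put $\theta=4\rho/\nu^2\in[0,1]$. Then
\begin{align*}
\frac{16(3\nu P_2+P_1)}{\nu^3}&=16r^2(5r-1)(1-\theta)^3
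+4r(r^3+36r^2+5r-2)\,\theta(1-\theta)^2\\
&\quad+(3r^4+80r^3+42r^2+4r-1)\,\theta^2(1-\theta)\\
&\quad+(11r^3+15r^2+5r+1)\,\theta^3~,
\end{align*}
and each term is nonnegative for $r\geq1$. This proves eq.(\ref{bound}).

The lower bound is reached at $p_T=0$. There the static asymmetry vanishes, and
the quark motion makes it negative. As an illustration we take $\beta^2=0.18$,
corresponding to $v^2\approx0.22$\cite{BCKLY}, and $z=0.5$. At $p_T^2=0.1M^2$,
the edge of the region selected in ref.\cite{MTY}, eq.(\ref{a1}) lowers $\hat a$
from $0.233$ to $0.187$. Within this channel, the static formula would then
underestimate $|\delta G/G|$ by 20\%. At $p_T^2=M^2$, $\hat a$ changes only from
$0.667$ to $0.670$.

The second observable is the $x$ distribution, for which we integrate
eq.(\ref{xs2}) over $\hat t$. In terms of $Z=r+\rho$,
\begin{align*}
\Delta_0&=-Z^2+r(2r+1)Z-2r^3~,\\
\Delta_1&=-(r+1)Z^3+(2r^3+8r^2+3r+3)Z^2-2r(4r^3+6r^2+3r+2)Z+8r^3(r^2+1)~.
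\end{align*}
The integrals $I_n=\int d\hat t/(M^2Z^n)$ are $I_0=\nu$ and
\[
I_1=\frac{2\ln r}{r+1}~,\qquad
I_2=\frac{2\nu}{r(r+1)^2}+\frac{4\ln r}{(r+1)^3}~,\qquad
I_3=\frac{\nu/r^2+3I_2}{(r+1)^2}~.
\]
We obtain
\begin{equation}
\frac{d\Delta\sigma}{dx}=\frac{C_{\gamma g}}{M^2r^2}\,\delta G(x)
\left[\phi_0(r)+\beta^2\phi_1(r)\right]~,
\label{dx}
\end{equation}
with
\begin{align}
\phi_0&=\frac{4r(2r^3+r^2+4r+1)}{\nu^2(r+1)^3}\ln r
-\frac{2(5r^2+2r+1)}{\nu(r+1)^2}~,\nonumber\\
\phi_1&=\frac{2(9r^5-3r^4+70r^3+2r^2+25r+9)}{3\nu^2(r+1)^4}\\
&\quad-\frac{4(2r^7+39r^5-5r^4+56r^3+10r^2+7r+3)}{3\nu^3(r+1)^5}\ln r~.\nonumber
\end{align}
The $\phi_0$ term is the result of ref.\cite{MTY}. It vanishes at threshold,
whereas $\phi_1(1)=-2/9$.

Eq.(\ref{dx}) also isolates $\Delta G=\int_0^1\delta G\,dx$, whatever the shape
of $\delta G$. We keep the factorization and renormalization scales fixed,
neglect the proton mass, and assume that $|\delta G|$ is integrable. The integral
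over $ds_T/s_T$ then factorizes into $\Delta G$ and the numbers
$\int_1^\infty\phi_n\,dr/r^3=\int_0^1u\,\phi_n(1/u)\,du$. With $u_\pm=1\pm u$,
\begin{align*}
u\phi_0&=2u\Big(\frac{u_-}{u_+^2}-\frac{u_+}{u_-}\Big)
-4u^2\Big(\frac1{u_+^3}+\frac1{u_-^2}\Big)\ln u~,\\
\frac32u\phi_1&=9u+7+\frac7{u_-^2}-\frac{18}{u_-}+\frac{24}{u_+^4}
-\frac{72}{u_+^3}+\frac{73}{u_+^2}-\frac{21}{u_+}\\
&\quad+\Big(\frac7{u_-^3}-\frac{43}{2u_-^2}+\frac{25}{u_-}+\frac{24}{u_+^5}
-\frac{84}{u_+^4}+\frac{107}{u_+^3}-\frac{105}{2u_+^2}-\frac3{u_+}-6u-2\Big)\ln u~.
\end{align*}
The poles at $u=1$ cancel, and the two integrals are $10-\pi^2$ and
$77/3-47\pi^2/18$. Including the factor $1+\beta^2/3$ from eq.(\ref{C}), we have,
through $O(\beta^2)$,
\begin{equation}
\int_{M^2}^\infty\frac{ds_T}{s_T}\,\Delta\sigma(s_T)
=\frac{8\pi\alpha_S^2\Gamma_{ee}}{3\alpha M^3}
\left[10-\pi^2+\beta^2\Big(29-\frac{53\pi^2}{18}\Big)\right]\Delta G~.
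\label{sum}
\end{equation}
The bracket is $0.130\,(1-0.46\beta^2)$. By contrast, the same integral vanishes
for open charm at tree level\cite{BS}. Note that eqs.(\ref{dx}) and (\ref{sum})
include the soft and the elastic ends of phase space, where other mechanisms and
higher orders are important. They describe the singlet term at this order, and a
comparison with data should use eq.(\ref{ep}) with cuts.

Next, we turn to polarized pp collisions. For a J/$\psi$ of rapidity $y_\psi$, let
$x_{1,2}=e^{\pm y_\psi}\sqrt{(M^2+p_T^2)/s}$ and
$x_b=(x_ax_2-M^2/s)/(x_a-x_1)$. Then
\begin{equation}
A_{LL}^{J/\psi}(pp)=\frac{\displaystyle\int dx_a\,\frac{x_ax_b}{x_a-x_1}\,
\delta G(x_a)\delta G(x_b)\,\frac{d\Delta\hat\sigma}{d\hat t}}
{\displaystyle\int dx_a\,\frac{x_ax_b}{x_a-x_1}\,G(x_a)G(x_b)\,
\frac{d\hat\sigma}{d\hat t}}~,
\label{pp}
\end{equation}
where $x_a$ runs from $(x_1-M^2/s)/(1-x_2)$ to 1, $\hat s=x_ax_bs$ and
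$\hat t=M^2-x_ax_2s$. With eq.(\ref{xs}) this gives the asymmetry to all orders
in $\beta$. If the recoil jet is also measured, the asymmetry is $\hat a$ times
the two gluon polarizations, and eq.(\ref{bound}) applies directly.

At large $p_T$ the dependence on $\beta$ cancels in eq.(\ref{pp}) to all orders.
To show this, let $|y|\to\infty$ at fixed $\beta<1$ and at fixed angle, so that
$a$ and $b$ stay finite and nonzero. Then $1-h_{12}=\eta$, $1-h_{13}=a/(2\om_1)$
and $1-h_{23}=b/(2\om_2)$ are all $O(1/y)$, and eq.(\ref{J}) gives
\[
J_{ij}=L+(1-h_{ij})(L-1+K)+O(y^{-2})~.
\]
Thus $j$, $D$ and $D_i$ are $O(y^{-2})$, and $\Lambda=-2\eta(1-K)+O(y^{-2})$. Up
to $O(y^{-2})$, eq.(\ref{ten}) becomes
\begin{align*}
\cR[1]&=2\eta(1-K)~,&\cR[|q_\perp|^2]&=2\eta\,[1-2K-m^2(1-K)]~,\\
\cQ[W]/\om&=4\eta K~,&\cR[W^2]/\kappa^2&=2\eta\,[m^2(L-1+K)-2K]~.
\end{align*}
The terms of order one cancel in $\cQ[\bar W]$, $\cR[W\zeta]$ and $\cS[\zeta]$.
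These three are therefore $O(1/y)$, as are $\cQ[\zeta]$ and $\cS[W]$. The terms
of order $y$ cancel in $\cS[\bar W]$. It follows that $A_3=O(|y|^{-3/2})$ and
$B_i=O(y^{-2})$. Since $\lambda/\om\to-1/(1+m)$, we also have
$A_{1,2}=2\eta\,c_{1,2}+O(y^{-2})$, where
\begin{equation}
c_1=\frac{2+m+m(2+2m+m^2)L}{4(1+m)}~,\qquad
c_2=\frac{2-m+m(2-2m-m^2)L}{4(1+m)}~.
\label{c12}
\end{equation}
So $F_0$ is negligible, and $F_s$, $F_t$ and $F_u$ are all multiplied by the same
constant $c_1^2+c_2^2$. At fixed $p_T/\sqrt s$ and $y_\psi$, the angles in
eq.(\ref{pp}) stay away from the beam axis, so these estimates are uniform in
$x_a$. Using $|\delta G|\leq G$, we conclude that
\begin{equation}
A_{LL}^{J/\psi}(pp)=A_{LL}^{J/\psi}(pp)\big|_{\beta=0}+O(M^2/p_T^2)
\qquad\mbox{for every }\beta<1~.
\label{large}
\end{equation}
This extends the theorem of ref.\cite{Ma} to each pair of beam helicities, and
eq.(\ref{c12}) gives the constant that was left open there. As a check, the cross
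section at fixed $R(0)$ is proportional to
$M(c_1^2+c_2^2)=2m_c(1+v^2/6+\cdots)$, which agrees with the coefficient $1/6$ of
ref.\cite{Fan}.

In summary, we have removed the static--quark approximation from color--singlet
J/$\psi$ production with polarized beams. The amplitudes, eqs.(\ref{amps}) and
(\ref{ten}), are exact in the quark velocity and contain four logarithms. The
$O(v^2)$ correction to the asymmetry is sizable at small $p_T$, but it is bounded
by $\beta^2M^2/(\hat s-M^2)$ at every angle. At large $p_T$ the correction
cancels to all orders. The energy integral of the photoproduction cross section
is proportional to $\Delta G$, with the coefficient given in eq.(\ref{sum}).

We have not calculated relativistic corrections to the color--octet channels, or
terms of order $\alpha_Sv^2$. For an extraction of $\delta G$ at the EIC, RHIC or
NICA, the present corrections should be added to the known octet and radiative
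contributions\cite{octet,NLO}.

\end{document}
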